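\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\Ker}{Ker}

\title[Pro-orderable extensions of bi-ordered groups]{Products of conjugates and pro-orderable extensions of bi-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~06F15, Secondary~20F60, 20E32, 20E45}
\keywords{bi-orderable group, pro-orderable group, space of orderings}

\begin{document}

\begin{abstract}
We prove that every bi-ordered group embeds in a simple group all of whose bi-invariant partial orderings extend to bi-orderings. This answers Kokorin's Problem 2.28 in the Kourovka Notebook. The construction also determines which topological spaces are spaces of bi-orderings. In particular, every positive even integer is the number of bi-orderings of some group.
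\end{abstract}

\maketitle

\section{Introduction}

A partial ordering $<$ of a group $G$ is \emph{bi-invariant} if it is preserved by left and right multiplication. It is determined by its positive cone $\{g : 1<g\}$, a conjugation-invariant subsemigroup which misses $1$. A total bi-invariant ordering is a \emph{bi-ordering}. The set $\BO(G)$ of bi-orderings, with the topology generated by the conditions $1<g$, is a \emph{Boolean space}: it is compact, Hausdorff and totally disconnected \cite{si}.

Products of conjugates are the basic source of obstructions to ordering a group. Extending a theorem of Clay--Rolfsen \cite{cr}, Ito \cite{ito} proved that a rationally homologically fibered knot with bi-orderable group has an Alexander polynomial with a positive real root. If there is no such root, he takes a multiple of the polynomial with non-negative coefficients and writes it as a product of conjugates. He then reads this product in an abelian quotient by a convex subgroup, where it becomes a sum of terms of one sign.

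A similar passage between products of conjugates and positive linear combinations appears here, in the opposite direction. We show that every vanishing positive combination with at least three terms comes from a trivial product of conjugates in a larger ordered group. This solves an embedding problem for the following class of groups.

\begin{definition}\cite{kk,mr}
A group is \emph{pro-orderable} (or is an \emph{$O^{*}$-group}) if each of its bi-invariant partial orderings extends to a bi-ordering.
\end{definition}

Torsion-free locally nilpotent groups and bi-orderable metabelian groups are pro-orderable. Non-abelian free groups are not, and the class is not closed under subgroups (see \cite{kk,mr}). Kokorin asked in 1966 whether every bi-orderable group embeds in a pro-orderable one \cite[Problem 2.28]{kou}. For free groups this is known, by means of formal power series under substitution. We know of no earlier solution in general.

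\begin{theorem}\label{theorem:main}
Let $G$ be a bi-ordered group and let $X$ be a non-empty Boolean space. There exist a group $H\supset G$ and bi-orderings $<_{x}$ $(x\in X)$ of $H$, all extending the ordering of $G$, with the following properties. Put $O(h)=\{x\in X : 1<_{x}h\}$.
\begin{enumerate}
\item[(i)] The sets $O(h)$, $h\neq 1$, are exactly the clopen subsets of $X$.
\item[(ii)] For $a,b,c\in H\setminus\{1\}$, the element $c$ is the product of a conjugate of $a$ and a conjugate of $b$ if and only if $O(a)\cap O(b)\subset O(c)\subset O(a)\cup O(b)$.
\item[(iii)] $H$ is simple and pro-orderable.
\item[(iv)] The bi-orderings of $H$ are the $<_{x}$ and their reverses, and $\BO(H)\cong X\times\{\pm1\}$.
\end{enumerate}
If $G$ is countable and $X$ is metrizable, then $H$ can be chosen countable.
\end{theorem}

When $X$ is a point, each positive element of $H$ is a product of two conjugates of any other positive element. The number two is optimal. A bi-ordered group whose positive elements are all conjugate is divisible, and Bludov \cite{bl} found bi-orderable groups which embed in no divisible bi-orderable group. The closest earlier result that we know is Bagayoko's construction \cite{ba} of a non-trivial bi-ordered group whose positive elements are all conjugate. Such a group is already simple and pro-orderable, as asked for in \cite[Problem 1.35(c)]{kou}, but by Bludov's theorem groups of this kind cannot solve the embedding problem.

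For any $g\neq 1$ in a group $G$, reversal identifies $\BO(G)$ with two copies of the clopen subset defined by $1<g$. Hence (iv) gives the following counterpart of Craven's theorem on orderings of fields \cite{cra}.

\begin{corollary}
A space is homeomorphic to $\BO(G)$ for some non-trivial bi-orderable group $G$ if and only if it is homeomorphic to $X\times\{\pm1\}$ for some non-empty Boolean space $X$.
\end{corollary}

\begin{example}
If $X$ has $n$ points, then $H$ has exactly $2n$ bi-orderings. The number $2$, the multiples of $4$ (see \cite{kk,mr}) and $\aleph_{0}$ \cite{bu} were known to occur, but we know of no earlier group with exactly six bi-orderings. Such a group cannot be finitely generated. Indeed, it is non-abelian, and in a finitely generated non-abelian bi-ordered group the signs inside and outside the largest proper convex subgroup can be reversed independently.
\end{example}

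Our construction adjoins infinitely many elements. We do not know whether every finitely generated bi-orderable group embeds in a finitely generated pro-orderable group.

\section{Proof of Theorem}

Maps act on the left, $a^{H}$ is the conjugacy class of $a$ in $H$, and an interval is a convex subset of a totally ordered set. We use two classical results, both of which can be found in \cite{kk,mr}.
\begin{itemize}
\item (H\"older) If $D\subsetneq C$ are consecutive convex subgroups of a bi-ordered group, then $D$ is the kernel of an order-preserving homomorphism $C\to\R$, which is unique up to a positive factor.
\item (Vinogradov) A free product of bi-orderable groups is bi-orderable.
\end{itemize}

We first choose a field of coefficients. Let $K=\R(\xi_{\rho})$ be the rational function field with one variable for each locally constant function $\rho:X\to\{-1,\frac12,2\}$. Fix an ordering of a second such field $\R(\varepsilon_{\rho})$ in which all the $\varepsilon_{\rho}$ are infinitesimal. For $x\in X$, let $<_{x}$ be its pull-back to $K$ by $\xi_{\rho}\mapsto\rho(x)+\varepsilon_{\rho}$. Each $k\in K^{\times}$ involves finitely many variables, so $O(k)=\{x: 0<_{x}k\}$ is clopen. Moreover,
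\begin{equation}\label{eqn:cover}
\text{if $O_{1},O_{2}$ are clopen and cover $X$, then $O(k)=O_{1}$ and $O(1-k)=O_{2}$ for some $k=\xi_{\rho}$.}
\end{equation}
To see this, take $\rho=\frac12$ on $O_{1}\cap O_{2}$, $\rho=2$ on $O_{1}\setminus O_{2}$ and $\rho=-1$ on $O_{2}\setminus O_{1}$.
Let $\Lambda=\{k\in K^{\times}:O(k)=X\}$. This is a torsion-free multiplicative group containing $\R_{>0}$, and $O(k)=O(k')$ if and only if $k'\in\Lambda k$.

Next we record the structure carried by the abelian quotients of convex subgroups. A \emph{level} $i$ of a group $G$ is a subgroup $C_{i}$ with a non-zero homomorphism $\ell_{i}:C_{i}\to(K,+)$, given up to a factor in $\Lambda$. We put $D_{i}=\Ker\ell_{i}$. A \emph{scale} on $G$ is a set $I$ of levels such that
\begin{enumerate}
\item[(S1)] every $g\neq1$ lies in $C_{i}\setminus D_{i}$ for some $i\in I$;
\item[(S2)] for distinct $i,j\in I$, either $C_{i}\subset D_{j}$ (written $i<j$) or $C_{j}\subset D_{i}$;
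\item[(S3)] $I$ is invariant under conjugation by $G$.
\end{enumerate}
Thus $G$ acts on the totally ordered set $I$. The index $i$ in (S1) is unique. We call it the level of $g$, and we call $\ell(g)=\ell_{i}(g)$ the \emph{leading coefficient} of $g$. The coset $\Lambda\ell(g)$ is well defined and invariant under conjugation. If $g$ and $h$ have the same level, then the ratio $\ell(g)/\ell(h)$ is well defined.

For each $x\in X$, the set $\{g\neq1: 0<_{x}\ell(g)\}$ is the positive cone of a bi-ordering $<_{x}$ of $G$, in which all the $C_{i}$ are convex. For these orderings, $O(g)=O(\ell(g))$.

A scale restricts to any subgroup, after the levels with zero restriction are discarded. An \emph{extension} of a scaled group $G$ is a scaled group containing $G$ whose scale restricts to that of $G$. Extensions preserve the orderings $<_{x}$ and the ratios above. We obtain scales in three ways.
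\begin{enumerate}
\item[(E1)] By H\"older's theorem, the pairs of consecutive convex subgroups of a bi-ordered group define a scale. It is invariant under order-preserving automorphisms, and every $<_{x}$ is the given ordering.
\item[(E2)] Suppose that a normal subgroup $A$ of $G$ has a $G$-invariant scale and that $G/A$ has a scale. The levels of $A$ and the pull-backs of the levels of $G/A$ form a scale on $G$. With this scale $G$ is an extension of $A$, and also of $G/A$ if the quotient map splits.
\item[(E3)] The union of a chain of extensions is an extension of each member. Indeed, once a value of $\ell(g)$ is fixed, the homomorphisms representing the level of $g$ in the various members are uniquely determined and extend one another.
\end{enumerate}

The first lemma places all leading coefficients in a single group. It rests on the fact behind the criteria of \cite{cr,ito}: conjugation can multiply a leading coefficient only by a positive factor.

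\begin{lemma}\label{lemma:cocycle}
Let $G$ be a group with a scale $I$. There exist a scaled group $U$, an embedding $e:(K,+)\to U$ and a map $\theta:G\times I\to U$ such that, for suitable representatives $\ell_{i}$:
\begin{enumerate}
\item[(a)] $(e(K),e^{-1})$ is a level of $U$, and $e(k)$ is conjugate to $e(\lambda k)$ for all $k\in K$, $\lambda\in\Lambda$;
\item[(b)] $\theta(gh,i)=\theta(g,hi)\theta(h,i)$;
\item[(c)] $g\in D_{i}$ if and only if $gi=i$ and $\theta(g,i)=1$;
\item[(d)] if $g\in C_{i}$, then $gi=i$ and $\theta(g,i)=e(\ell_{i}(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one level $i$ in each $G$-orbit, and let $N_{i}$ be its stabilizer. Then $C_{i}$ is a convex normal subgroup of $N_{i}$, so $N_{i}/C_{i}$ is bi-orderable. There is a homomorphism $\mu_{i}:N_{i}\to\Lambda$, trivial on $C_{i}$, such that $\ell_{i}(ngn^{-1})=\mu_{i}(n)\ell_{i}(g)$. Hence $\{(-\ell_{i}(g),g):g\in C_{i}\}$ is a normal subgroup of $K\rtimes_{\mu_{i}}N_{i}$. Let $U_{i}$ be the quotient. It contains $K$ as a normal subgroup, with $U_{i}/K\cong N_{i}/C_{i}$. The natural map $\pi_{i}:N_{i}\to U_{i}$ has kernel $D_{i}$ and agrees with $\ell_{i}$ on $C_{i}$.

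Let $U$ be the free product of the groups $U_{i}$ and $K\rtimes\Lambda$, amalgamated along $K$, and let $e$ be the inclusion of $K$. The subgroup $e(K)$ is normal, and $U$ acts on it through $\Lambda$. The quotient is the free product of $\Lambda$ and the groups $N_{i}/C_{i}$, which is bi-orderable by Vinogradov's theorem. Now (E1) and (E2) give a scale on $U$ satisfying (a).

For each $j$ in the orbit of $i$, choose $r_{j}\in G$ with $r_{j}i=j$. Put $\ell_{j}(g)=\ell_{i}(r_{j}^{-1}gr_{j})$ and $\theta(g,j)=\pi_{i}(r_{gj}^{-1}gr_{j})$. Then (b), (c) and (d) follow from the properties of $\pi_{i}$.
\end{proof}

Fix a bi-ordering of $U$. Order the additive group $B=\Z[U]$ by the sign of the coefficient of the largest element in the support. This ordering is invariant under left multiplication by $U$. Let $V=B\rtimes U$ be the group of the order-preserving maps $\beta\mapsto u\beta+m$ of $B$, where $u\in U$ and $m\in B$. By (E1) and (E2), $V$ is an extension of $U$.

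We shall build extensions of $G$ from maps which carry labels in $V$. Ordering a group of piecewise defined maps by the first place where they act is the method of Chehata \cite{ch} and Dlab \cite{dl}. Our pieces replace prefixes of words, as in Thompson's groups.

A \emph{labelled map} of a set is a bijection $\phi$ between two of its subsets, together with a label $\phi'(z)\in V$ for each $z$ in the domain. Labelled maps are composed by the rule $(\phi\psi)'(z)=\phi'(\psi z)\psi'(z)$, and the identity has all labels $1$. We say that $\phi$ is \emph{active} at a point $z$ of its domain if $\phi z\neq z$ or $\phi'(z)\neq1$, and \emph{inactive} there otherwise.

An \emph{alphabet} is a totally ordered set $\Omega$ of \emph{letters}, divided into \emph{leaves} and \emph{nodes}, with an interval $J(\omega)\subset\Omega$ assigned to each node $\omega$. We require that $\Omega$ has a least letter $\bot$, which is a leaf. A set $\mathcal{S}$ of labelled maps of $\Omega$ is \emph{admissible} if the following hold.
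\begin{enumerate}
\item[(A1)] Members of $\mathcal{S}$ send leaves to leaves and nodes to nodes. At a node $\omega$ we have $J(\phi\omega)=J(\omega)$ and $\phi'(\omega)=1$.
\item[(A2)] $\mathcal{S}$ contains the identity and is closed under inverses. The composite of two members is a (possibly empty) restriction of a member.
\item[(A3)] If $\phi\in\mathcal{S}$ is inactive at $\omega$ and active at some letter greater than $\omega$, then there is a least such letter, and it is a leaf.
\end{enumerate}

A \emph{word} is a finite sequence $\omega_{1}\cdots\omega_{n}$ in which $\omega_{n}$ is a leaf and, for $r<n$, $\omega_{r}$ is a node with $\omega_{r+1}\in J(\omega_{r})$. No word is a proper prefix of another. We order the set $L$ of words lexicographically, so that its least element is $\bot$. Given $\phi\in\mathcal{S}$ and two possibly empty sequences of nodes $\mathbf{u},\mathbf{v}$, the \emph{basic map} $(\mathbf{u},\phi,\mathbf{v})$ is the labelled map
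\[ \mathbf{u}\,\omega\,\mathbf{w}\longmapsto\mathbf{v}\,\phi(\omega)\,\mathbf{w},\qquad\text{with label }\phi'(\omega). \]
It is defined whenever $\phi(\omega)$ is defined and both sides are words. The tail $\mathbf{w}$ may be empty.

A \emph{subdivision} is a well-ordered subset $T\subset L$ such that $\{\tau\in T:\tau\leq w\}$ has a greatest element for every word $w$. The words for which this greatest element is a given $\tau$ form a \emph{piece}, which is an interval with least element $\tau$. Let $H(\Omega,\mathcal{S})$ be the set of labelled order-preserving bijections $L\to L$ which agree with a basic map on each piece of some subdivision.

\begin{lemma}\label{lemma:words}
If $\mathcal{S}$ is admissible, then $H=H(\Omega,\mathcal{S})$ is a group, and every $h\neq1$ has a first active word. For $w\in L$, let $H_{w}$ be the subgroup of elements inactive at all words less than $w$. Then $h\mapsto h'(w)$ is a homomorphism $H_{w}\to V$, and the non-zero pull-backs of the levels of $V$ by these homomorphisms form a scale on $H$.
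\end{lemma}

\begin{proof}
The inverse of a basic map is basic. Suppose that $(\mathbf{u},\phi,\mathbf{v})$ followed by $(\mathbf{u}_{1},\psi,\mathbf{v}_{1})$ has non-empty domain. Then one of $\mathbf{v},\mathbf{u}_{1}$ is a prefix of the other. By (A1), the composite is a restriction of
\[
\begin{cases}
(\mathbf{u},\ \psi\phi,\ \mathbf{v}_{1}) & \text{if }\mathbf{u}_{1}=\mathbf{v},\\
(\mathbf{u}\,\phi^{-1}(\eta)\,\mathbf{z},\ \psi,\ \mathbf{v}_{1}) & \text{if }\mathbf{u}_{1}=\mathbf{v}\eta\mathbf{z},\\
(\mathbf{u},\ \phi,\ \mathbf{v}_{1}\psi(\eta)\,\mathbf{z}) & \text{if }\mathbf{v}=\mathbf{u}_{1}\eta\mathbf{z},
\end{cases}
\]
where $\eta$ is a node. By (A2), it is in each case a restriction of a basic map. The union of two subdivisions is a subdivision, and so is the image of a subdivision under an order-preserving bijection of $L$. Hence $H$ is a group.

Let $h\neq1$. Take the first piece on which $h$ is active somewhere. Let $\tau$ be its least element, and let $(\mathbf{u},\phi,\mathbf{v})$ be the basic map which gives $h$ there. If $h$ is active at $\tau$, then $\tau$ is the first active word. Otherwise write $\tau=\mathbf{u}\omega\mathbf{w}$. Comparing $\tau$ with its image, we find that $\mathbf{u}=\mathbf{v}$ and that $\phi$ is inactive at $\omega$. The piece contains an active word $\mathbf{u}\omega_{1}\mathbf{w}_{1}$, so $\phi$ is active at $\omega_{1}>\omega$. Let $\eta\leq\omega_{1}$ be the leaf given by (A3). Since the sets $J(\cdot)$ are intervals, $\mathbf{u}\eta$ is a word. It lies in the piece, and it is the first active word of $h$.

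An element of $H_{w}$ permutes the words $\geq w$ preserving their order, so it fixes $w$. Thus $h\mapsto h'(w)$ is a homomorphism on $H_{w}$. If $w$ is the first active word of $h$, then $h'(w)\neq1$, which gives (S1). For $w<w_{1}$ the group $H_{w_{1}}$ lies in the kernel of $H_{w}\to V$. Together with (S2) for $V$, this gives (S2). Finally, $gH_{w}g^{-1}=H_{gw}$ and $(ghg^{-1})'(gw)=g'(w)h'(w)g'(w)^{-1}$ for $h\in H_{w}$, which gives (S3).
\end{proof}

In both applications of Lemma \ref{lemma:words}, the scaled group $G$ acts on $\Omega$ by order-preserving bijections belonging to $\mathcal{S}$, and the following holds.
\begin{enumerate}
\item[($*$)] There are leaves $\omega_{i}$ $(i\in I)$, with $\omega_{i}<\omega_{j}$ for $i>j$, such that each $g$ of level $i$ has first active letter $\omega_{i}$, and $g'(\omega_{i})=\theta(g,i)$.
\end{enumerate}
Acting on the first letter of a word then embeds $G$ in $H=H(\Omega,\mathcal{S})$. We have $G\cap H_{\omega_{i}}=C_{i}$, and $g'(\omega_{i})=e(\ell_{i}(g))$ on this subgroup. Therefore $H$ is an extension of $G$.

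\begin{proof}[Proof of Theorem \ref{theorem:main}]
We realize a linear relation between leading coefficients in two steps. The first moves an element to any level, with any leading coefficient of the correct signs.

\begin{lemma}\label{lemma:move}
Let $b,c\neq1$ be elements of a scaled group $G$, and let $k\in K$ satisfy $k\ell(c)\in\Lambda\ell(b)$. In some extension of $G$, the element $b$ has a conjugate $b_{1}$ of the same level as $c$, with $\ell(b_{1})/\ell(c)=k$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the levels of $b$ and $c$. After conjugating $b$ in $G$, we may assume that either $p=q$ or $p\notin Gq$. By Lemma \ref{lemma:cocycle}(a), there is $u\in U$ with $u\,e(\ell_{p}(b))\,u^{-1}=e(k\ell_{q}(c))$.

The alphabet consists of $\bot$ followed by one block for each level, with higher levels first. The block of $i$ is
\[ (i,1)<(i,2)<(i,3)<(i,4). \]
Here $(i,2)$ and $(i,4)$ are leaves. The letters $(i,1)$ and $(i,3)$ are nodes, and they are present only when $p\neq q$ and $i\in Gq$. In particular, the block of $p$ has no nodes. Put
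\[ J(i,1)=\{\omega:\omega<(p,2)\},\qquad J(i,3)=\{\omega:\omega>(p,2)\}. \]
Let $g\in G$ be inactive at $\bot$ and send $(i,r)$ to $(gi,r)$, with label $\theta(g,i)$ if $(i,r)$ is a leaf and label $1$ otherwise. This is an action by Lemma \ref{lemma:cocycle}(b). Let $\mathcal{S}$ consist of these maps and of all labelled maps from a single leaf to a single leaf.

Conditions (A1) and (A2) are clear. By Lemma \ref{lemma:cocycle}(c),(d), an element $g$ of level $j$ is inactive before $(j,2)$ and is active at every leaf from $(j,2)$ on. Every node is immediately followed by a leaf. Hence (A3) holds, and ($*$) holds with $\omega_{i}=(i,2)$. So $H=H(\Omega,\mathcal{S})$ is an extension of $G$. It suffices to find a conjugate $b_{1}\in H$ of $b$, the conjugation taking place in some extension of $H$, whose first active word is $(q,2)$ with label $e(k\ell_{q}(c))$.

Let $T_{0}$ be the subdivision $\{\bot,(p,2),(p,4)\}$. If $p=q$, we conjugate $b$ by the map which fixes every word, has label $u$ at $(p,2)$, and has label $1$ elsewhere. This map is basic on the pieces of $T_{0}$, so it belongs to $H$.

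If $p\neq q$, define a labelled map $\sigma$ on $L$ by
\[ \sigma(w)=\begin{cases}(q,1)\,w & \text{if }w<(p,2),\\ (q,2) & \text{if }w=(p,2),\\ (q,3)\,w & \text{if }w>(p,2),\end{cases} \]
with label $u$ at $(p,2)$ and label $1$ elsewhere. It is basic on the pieces of $T_{0}$. It maps $L$ bijectively onto the interval $\{w:(q,1)\bot\leq w<(q,4)\}$, preserving the order. For $h\in H$, let $\hat\sigma(h)$ be $\sigma h\sigma^{-1}$ on this interval and the identity elsewhere. If $T$ is a subdivision for $h$, then
\[ \sigma(T\cup T_{0}\cup h^{-1}T_{0})\cup\{\bot,(q,4)\} \]
is a subdivision for $\hat\sigma(h)$. Thus $\hat\sigma$ is an injective endomorphism of $H$. For every word $w$ we have $\hat\sigma^{-1}(H_{\sigma w})=H_{w}$, and
\[ \hat\sigma(h)'(\sigma w)=\sigma'(w)h'(w)\sigma'(w)^{-1}\qquad(h\in H_{w}). \]
It follows that the scale of $H$ pulls back to itself under $\hat\sigma$, and that $b_{1}=\hat\sigma(b)$ has the required first active word and label.

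By (E3), the direct limit $H_{\infty}$ of $H\xrightarrow{\hat\sigma}H\xrightarrow{\hat\sigma}\cdots$ is an extension of $H$. The map $\hat\sigma$ extends to an automorphism of $H_{\infty}$ which preserves the scale. By (E2), the HNN extension $H_{\infty}\rtimes_{\hat\sigma}\Z$ is an extension of $H$. In it, $b_{1}$ is conjugate to $b$.
\end{proof}

The second step turns an equation between leading coefficients into an exact equation. It uses the telescoping argument in wreath products with well-ordered supports, which goes back to B.~H.~Neumann \cite{ne}.

\begin{lemma}\label{lemma:absorb}
Let $a,b,c$ be elements of the same level $p$ in a scaled group $G$, and assume that $\ell_{p}(c)=\ell_{p}(a)+\ell_{p}(b)$. Then $c\in a^{H}b^{H}$ for some extension $H$ of $G$.
\end{lemma}

\begin{proof}
A \emph{cut} is an initial segment of $B$. We allow the cuts $-\infty=\emptyset$ and $+\infty=B$. Let $Y$ be the disjoint union of $B$ and the set of cuts. We order the cuts by inclusion, and we put $\beta<\kappa$ if $\beta\in\kappa$ and $\kappa<\beta$ otherwise. Then $V$ acts on the totally ordered set $Y$. Each $\beta\in B$ is immediately followed by the cut $\beta^{+}=\{\gamma:\gamma\leq\beta\}$.

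Let $\Omega=\{\bot\}\sqcup(I\times Y)$, ordered like a system of nested brackets. After $\bot$ come the sets $\{i\}\times Y_{\leq0}$, with higher levels first. After these come the sets $\{i\}\times Y_{>0}$, with higher levels last. The nodes are the letters $(i,\beta)$ with $\beta\in B\setminus\{0\}$. To every node we assign the same interval
\[ J=\{(p,0)\}\cup\{(i,y):i<p,\ y\in Y\}, \]
whose least element is the leaf $(p,0)$.

Let $g\in G$ be inactive at $\bot$ and send $(i,y)$ to $(gi,\theta(g,i)y)$, with label $\theta(g,i)$ at leaves and label $1$ at nodes. Since $U$ fixes $0$, this is an order-preserving action. For $i,j\in I$ and $v\in V$, let $[j,v,i]$ be the map $(i,y)\mapsto(j,vy)$, defined when $y\neq0$ and $vy\neq0$, with label $v$ at leaves and label $1$ at nodes. Let $\mathcal{S}$ consist of these two kinds of maps. Condition (A1) is clear. Condition (A2) holds because a non-empty composite involving a map of the second kind is a restriction of a map of that kind.

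An element $g$ of level $j$ is inactive outside the closed interval from $(j,-\infty)$ to $(j,+\infty)$, and it is active at every leaf of that interval. A map $[j,v,i]$ is either nowhere active or active at every leaf of its domain. Every node $(i,\beta)$ is immediately followed by the leaf $(i,\beta^{+})$. Hence (A3) holds, and ($*$) holds with $\omega_{i}=(i,-\infty)$. So $H=H(\Omega,\mathcal{S})$ is an extension of $G$.

We now find a wreath product inside $H$. Let $W$ be the set of words whose first letter is in $J$. It is invariant under $C_{p}$, and its least element is $w_{0}=(p,0)$. For $w\in W$ put
\[ \langle0,w\rangle=w,\qquad\langle\beta,w\rangle=(p,\beta)\,w\quad(\beta\in B\setminus\{0\}). \]
The interval $M=\{w\in L:(p,-\infty)\leq w<(p,+\infty)\}$ consists of the leaves $(p,\kappa)$, for the cuts $\kappa\neq+\infty$, and of the copies $W_{\beta}=\langle\beta,W\rangle$ of $W$. These are arranged in the order of $Y$.

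Let $v\in V$, and let $f:B\to C_{p}$ be a function whose support $\{\beta:f(\beta)\neq1\}$ is well ordered. Define a labelled order-preserving bijection $(v,f)$ of $L$ as follows. It is the identity outside $M$. On $M$ it is given by
\[ (p,\kappa)\mapsto(p,v\kappa)\ \text{ with label }v,\qquad \langle\beta,w\rangle\mapsto\langle v\beta,f(\beta)w\rangle\ \text{ with label }f(\beta)'(w). \]
These maps multiply by the rule
\begin{equation}\label{eqn:wreath}
(v_{1},f_{1})(v_{2},f_{2})=\bigl(v_{1}v_{2},\ \beta\mapsto f_{1}(v_{2}\beta)f_{2}(\beta)\bigr).
\end{equation}

To see that $(v,f)\in H$, let $E$ be the union of the support of $f$ and $\{0,v^{-1}0\}$. Let $T$ consist of $\bot$, $(p,+\infty)$, the words $\langle\beta,w_{0}\rangle$ with $\beta\in E$, and the leaves $(p,\kappa)$ such that $\kappa$ is the initial segment generated by a possibly empty subset of $E$. Since $E$ is well ordered, so is $T$. For a word of $W_{\beta}$ with $\beta\in E$, the greatest element of $T$ not exceeding it is $\langle\beta,w_{0}\rangle$. Any other word of $M$ has first letter $(p,y)$ with $y\notin E$, and the greatest such element is $(p,\kappa)$, where $\kappa$ is generated by $\{\beta\in E:\beta<y\}$. Hence $T$ is a subdivision. Each $W_{\beta}$ with $\beta\in E$ is a piece, on which $(v,f)$ is a basic map built from $f(\beta)\in\mathcal{S}$. On the other pieces in $M$, it acts on the first letter by $[p,v,p]$. Thus $(v,f)\in H$.

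For $g\in C_{p}$ and $m\in B$, let $\delta_{m}^{g}$ be the function with value $g$ at $m$ and value $1$ elsewhere. Suppose that $m$ is the only fixed point of $v$ in $B$, and that $f$ has finite support. We claim that, for some $d:B\to C_{p}$ with well-ordered support,
\begin{equation}\label{eqn:telescope}
(v,f)=(1,d)\,(v,\delta_{m}^{f(m)})\,(1,d)^{-1}.
\end{equation}
By \eqref{eqn:wreath}, it suffices that $d(m)=1$ and $d(v\beta)=f(\beta)d(\beta)$ for $\beta\neq m$. Every orbit of $v$ other than $\{m\}$ is a strictly monotone sequence indexed by $\Z$. On each such orbit, take the solution $d$ which equals $1$ at all sufficiently small points of the orbit. Only finitely many orbits meet the support of $f$, so the support of $d$ is well ordered. This proves the claim.

Put $s=\theta(a,p)$ and $t=\theta(b,p)$. These lie in $e(K)$, so they commute, and $st=\theta(c,p)$. None of $s,t,st$ is trivial. The elements $a,b,c$ preserve $M$, and on $M$ they agree with $(s,\delta_{0}^{a})$, $(t,\delta_{0}^{b})$ and $(st,\delta_{0}^{c})$. Computing in the ring $\Z[U]$, put
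\[ m_{1}=st-s,\qquad m_{2}=1-s,\qquad v_{1}\beta=s\beta+(1-s)m_{1},\qquad v_{2}\beta=t\beta+(1-t)m_{2}. \]
Then $v_{1}$ and $v_{2}$ are the conjugates of $s$ and $t$ by the translations by $m_{1}$ and $m_{2}$. Since $s$ and $t$ have infinite order, each of them fixes only $0\in B$. So $m_{r}$ is the only fixed point of $v_{r}$. Also $m_{2}\neq0$ and $m_{2}\neq m_{1}$, and
\[ v_{1}v_{2}\beta=st\beta+s(1-t)(1-s)+(1-s)s(t-1)=st\beta. \]
Let $f_{1}$ have the value $a$ at $m_{1}$, the value $b^{-1}$ at $m_{2}$, and the value $1$ elsewhere. Let $f_{2}(\beta)=f_{1}(v_{2}\beta)^{-1}\delta_{0}^{c}(\beta)$. Both functions have finite support, $f_{2}(m_{2})=b$, and
\[ (v_{1},f_{1})(v_{2},f_{2})=(st,\delta_{0}^{c}). \]
Using a translation and then \eqref{eqn:telescope}, we find $h_{1},h_{2}\in H$, equal to the identity outside $M$, which conjugate $(s,\delta_{0}^{a})$ to $(v_{1},f_{1})$ and $(t,\delta_{0}^{b})$ to $(v_{2},f_{2})$. Therefore
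\[ h_{1}ah_{1}^{-1}\cdot h_{2}bh_{2}^{-1}=c \]
holds on $M$, labels included. Outside $M$ the left side agrees with $ab$. There $ab$ agrees with $c$, because $c^{-1}ab\in D_{p}$ is inactive outside $M$. So the equation holds in $H$.
\end{proof}

We can now construct the group of Theorem \ref{theorem:main}. Let $a,b,c\neq1$ be elements of a scaled group such that
\begin{equation}\label{eqn:between}
O(a)\cap O(b)\subset O(c)\subset O(a)\cup O(b).
\end{equation}
Let $O_{1}$ be the set of $x\in X$ for which $a$ and $c$ have the same sign, and let $O_{2}$ be the corresponding set for $b$ and $c$. These clopen sets cover $X$. For $k$ as in \eqref{eqn:cover}, we have
\[ k\ell(c)\in\Lambda\ell(a),\qquad(1-k)\ell(c)\in\Lambda\ell(b). \]
Two applications of Lemma \ref{lemma:move} give conjugates of $a$ and $b$ which have the same level as $c$ and whose leading coefficients add up to $\ell(c)$. By Lemma \ref{lemma:absorb}, in a further extension $c$ is the product of a conjugate of $a$ and a conjugate of $b$. Passing to a subgroup, we may assume that this extension is generated by the original group and two conjugating elements.

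Give the bi-ordered group $G$ the scale (E1). Let $K_{0}\subset K$ be the additive group generated by the $\xi_{\rho}$, with the inclusion in $K$ as its only level. By (E2), $G_{0}=K_{0}\times G$ is an extension of $G$. By \eqref{eqn:cover} with $O_{2}=X$, every clopen set is $O(g)$ for some $g\neq1$ in $G_{0}$.

Given $G_{n}$, well-order its triples satisfying \eqref{eqn:between}. Treat them one after another as above, using (E3) at limit stages, and call the result $G_{n+1}$. Let $H=\bigcup_{n}G_{n}$, with the orderings $<_{x}$ of its scale. If $G$ is countable and $X$ is metrizable, then $G_{0}$ is countable, and hence so is $H$. Property (i) and the ``if'' part of (ii) hold by construction. The ``only if'' part holds because each $<_{x}$ is a bi-ordering.

For $a\neq1$ we have $O(a^{-1})=X\setminus O(a)$, so (ii) gives $H=a^{H}(a^{-1})^{H}$. Thus $H$ is simple.

Let $P\neq\emptyset$ be the positive cone of a bi-invariant partial ordering of $H$, and let $\mathcal{F}=\{O(h):h\in P\}$. By (ii) with $a=b$, the cone $P$ contains every $c\neq1$ with $O(c)\in\mathcal{F}$. By (i) and (ii), $\mathcal{F}$ is closed under the union and the intersection of two sets. Suppose that $\bigcap\mathcal{F}=\emptyset$ and $\bigcup\mathcal{F}=X$. By compactness, $\mathcal{F}$ contains both $\emptyset$ and $X$. Then $P$ contains both $h$ and $h^{-1}$ whenever $O(h)=X$, which is impossible. Hence some $x\in X$ lies in all members of $\mathcal{F}$ or in none of them. Accordingly, $<_{x}$ or its reverse extends the partial ordering. This proves (iii).

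In particular, every bi-ordering of $H$ is some $<_{x}$ or its reverse. By (i), the resulting surjection $X\times\{\pm1\}\to\BO(H)$ is injective and continuous. Both spaces are compact Hausdorff, so it is a homeomorphism. This proves (iv).
\end{proof}

The topology of $X$ and the property \eqref{eqn:cover} play no part in the four lemmas. They hold for any field $K\supset\R$ with a non-empty set of orderings, where $\Lambda$ is the group of elements positive in all of these orderings. In this generality they give the converse to Ito's argument announced in the introduction.

\begin{theorem}\label{theorem:general}
Let $K$ and $\Lambda$ be as just described, and let $g_{1},\ldots,g_{n}$ be non-trivial elements of a scaled group $G$, where $n\geq3$. If
\[ \lambda_{1}\ell(g_{1})+\cdots+\lambda_{n}\ell(g_{n})=0 \]
for some $\lambda_{1},\ldots,\lambda_{n}\in\Lambda$, then $1\in g_{1}^{H}\cdots g_{n}^{H}$ for some extension $H$ of $G$.
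\end{theorem}

\begin{proof}
For $n=3$, put $c=g_{3}^{-1}$ and $k=-\lambda_{1}\ell(g_{1})/(\lambda_{3}\ell(g_{3}))$. Apply Lemma \ref{lemma:move} to $(g_{1},c,k)$ and to $(g_{2},c,1-k)$, and then apply Lemma \ref{lemma:absorb}.

Let $n>3$. Since $K$ has characteristic zero, some two of the terms $\lambda_{r}\ell(g_{r})$ have a non-zero sum. Conjugacy classes commute as subsets, so we may assume that these are the first two. Regard their sum as an element $g$ of the first factor of the extension $K\times G$ given by (E2). By the case $n=3$, we have $g\in g_{1}^{H}g_{2}^{H}$ in some extension $H$. Now apply induction to $g,g_{3},\ldots,g_{n}$.
\end{proof}

Take $K=\R$. For $n\geq3$ and non-trivial elements $g_{1},\ldots,g_{n}$ of a bi-ordered group, the equation $h_{1}g_{1}h_{1}^{-1}\cdots h_{n}g_{n}h_{n}^{-1}=1$ is thus solvable in a larger bi-ordered group if and only if the $g_{r}$ do not all have the same sign. By \cite{bl}, this fails for $n=2$.

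\end{document}
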